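\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,stmaryrd,enumitem,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\newcommand{\eps}{\varepsilon}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\bs}{\mathbin{\natural}}

\begin{document}
\title[Negative curvature in all but one direction]{The topology of manifolds with negative curvature in all but one direction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Call a metric $\eps$-admissible if the largest eigenvalue of its curvature operator is less than $\eps$ and all the other eigenvalues are within $\eps$ of $-1$. We first prove that, for $n\geq3$ and every $\eps>0$, every open $n$-manifold of handle dimension at most $(n+1)/2$ carries a complete $\eps$-admissible metric. This includes Stein manifolds and realizes every finite homotopy type. We then prove that every closed manifold of dimension at least three is a connected summand of a closed $\eps$-admissible manifold. The second summand cannot be omitted in general. For small $\eps$ these metrics have $2$-negative curvature operator, and hence negative $k^{\rm th}$-intermediate Ricci curvature for all $k\geq2$, while both theorems fail for $k=1$. We also solve the metric extension problem for $2$-negative curvature operator, up to boundary connected sums with simply connected manifolds. The proofs combine gluing at conformal infinity with an induction in which hyperbolic manifolds serve as the cores of handles.
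\end{abstract}

\subjclass[2020]{Primary 53C21; Secondary 53C20, 57R65}
\maketitle
\tableofcontents

\section{Introduction}

What a negative curvature condition says about topology depends drastically on which curvature is required to be negative. By the Cartan--Hadamard theorem, a complete manifold with nonpositive sectional curvature is aspherical. At the other extreme, Gao and Yau \cite{GY} constructed metrics of negative Ricci curvature on all closed $3$-manifolds, and Lohkamp \cite{Loh} constructed complete ones on all manifolds of dimension at least three.

The same contrast appears when a boundary metric is prescribed. In dimension at least three, every boundary metric extends with negative Ricci curvature \cite{Loh}. For negative sectional curvature, Wang and Zhu \cite{WZ} recently found a global obstruction coming from $\pi_2$. They also proved an extension theorem for manifolds that already carry a negatively curved metric with boundary index at most one. For positive curvature they located the point at which flexibility ends: extension is always possible with positive Ricci curvature, and it can fail for the next stronger intermediate Ricci condition. This leads to the corresponding question on the negative side.

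\begin{question}\label{Q}
How close to negative sectional curvature can a curvature condition come without restricting the topology?
\end{question}

There are two standard scales on which to measure the answer. One writes $\Ric_k<0$ if $\sum_{i=1}^k\sec(v_0\wedge v_i)<0$ for all orthonormal $v_0,\ldots,v_k$. Thus $k=1$ refers to sectional curvature and $k=n-1$ to Ricci curvature. Next, let $\lambda_1\geq\lambda_2\geq\cdots$ be the eigenvalues of the curvature operator $\cR$. One calls $\cR$ \emph{$k$-negative} if $\lambda_1+\cdots+\lambda_k<0$, which implies $\Ric_l<0$ for all $l\geq k$. On either scale, the first condition not covered by the Cartan--Hadamard theorem is the one with $k=2$.

In positive curvature this first weakening costs nothing: B\"ohm and Wilking \cite{BW} proved that closed manifolds with $2$-positive curvature operator are diffeomorphic to spherical space forms. We show that in negative curvature it removes all restrictions on the homotopy type of a complete manifold, and all restrictions on the connected summands of a closed one. This happens even under the following much stronger condition.

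\begin{definition}\label{Def: admissible}
Let $\eps>0$. A Riemannian metric is \emph{$\eps$-admissible} if, at every point,
\[
-1-\eps<\lambda_1<\eps\qquad\text{and}\qquad |\lambda_i+1|<\eps\quad\text{for all } i\geq2.
\]
\end{definition}

Such a metric satisfies $-1-\eps<\sec<\eps$. If $\eps\leq1/2$, it has $2$-negative curvature operator, and therefore $\Ric_k<0$ for every $k\geq2$.

\subsection{Complete metrics on open manifolds}
An open manifold has \emph{handle dimension at most $p$} if it admits a proper Morse function that is bounded below and has no critical points of index greater than $p$.

\begin{theorem}\label{Thm: open}
Let $U$ be a connected open $n$-manifold, $n\geq3$, of handle dimension at most $(n+1)/2$. Then, for every $\eps>0$, $U$ admits a complete $\eps$-admissible metric.
\end{theorem}

\begin{corollary}\label{Cor: open}
For every $\eps>0$, the following hold:
\begin{itemize}[left=0.5cm]
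\item[(i)] Every connected finite complex is homotopy equivalent to a complete $\eps$-admissible manifold.
\item[(ii)] Every Stein manifold of complex dimension at least two admits a complete $\eps$-admissible Riemannian metric.
\item[(iii)] So does the total space of every vector bundle of rank at least $p-1$ over a closed $p$-manifold, $p\geq2$.
\end{itemize}
\end{corollary}

For instance, $\mathbb S^p\times\mathbb R^{p-1}$ carries a complete metric whose curvature operator is as close to that of hyperbolic space as we wish, apart from a single eigenvalue, and this eigenvalue is smaller than any prescribed positive number. It cannot be made nonpositive, by the Cartan--Hadamard theorem.

Gromov's $h$-principle \cite{Gro} gives negatively curved metrics on all open manifolds, but they are in general incomplete. Anderson \cite{And} constructed complete negatively curved metrics on vector bundles over closed manifolds that are themselves negatively curved; see also \cite[Theorems 1.10 and 1.11]{WZ}. In Corollary \ref{Cor: open} (iii) the base is arbitrary.

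\subsection{Closed manifolds}
In the closed case we obtain a stable existence theorem with no topological hypothesis.

\begin{theorem}\label{Thm: closed}
Let $M$ be a closed connected $n$-manifold, $n\geq3$, and let $\eps>0$. Then there is a closed connected $n$-manifold $X$ such that $M\#X$ admits an $\eps$-admissible metric.
\end{theorem}

In particular, in each dimension $n\geq4$, every finitely presented group is a free factor of the fundamental group of a closed manifold with $2$-negative curvature operator. The theorem has the same form as those of Taubes \cite{Tau} on anti-self-dual metrics and of Kapovich \cite{Kap} on conformally flat metrics. It may also be compared with the almost nonpositively curved $3$-manifolds of Bavard \cite{Bav}, where only an upper curvature bound and a diameter bound are imposed.

Theorem \ref{Thm: closed} is sharp in two respects. First, $\lambda_1<\eps$ cannot be replaced by $\lambda_1\leq0$: for $M=\mathbb S^1\times\mathbb S^{n-1}$, no manifold $M\#X$ is aspherical. Second, the summand $X$ cannot be dropped in general.

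\begin{proposition}\label{Prop: obstruction}
For every even $n\geq4$ there is $\eps_n>0$ such that every closed $\eps_n$-admissible $n$-manifold $M$ satisfies $(-1)^{n/2}\chi(M)>0$.
\end{proposition}

\subsection{Metric extension problem}
By a \emph{stabilization} of a compact manifold $M$ with boundary we mean the result of taking boundary connected sums of $M$ with finitely many compact, simply connected, parallelizable manifolds with connected boundary. This changes neither $\pi_1(M)$ nor the number of boundary components.

\begin{theorem}\label{Thm: extension}
Let $M$ be a compact connected $n$-manifold with nonempty boundary, $n\geq3$, and let $\eps>0$. There is a stabilization $M^+$ of $M$ such that, for every Riemannian metric $\gamma$ on $\partial M^+$, the following hold:
\begin{itemize}[left=0.5cm]
\item[(i)] The interior of $M^+$ admits an $\eps$-admissible asymptotically hyperbolic metric with conformal infinity $[\gamma]$.
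\item[(ii)] $\gamma$ extends to a metric on $M^+$ with $2$-negative curvature operator and strictly convex umbilical boundary.
\end{itemize}
If $M$ has a handle decomposition with all indices at most $2$, one can take $M^+=M$.
\end{theorem}

This should be compared with \cite[Theorems 1.8 and 1.11]{WZ}, which reach analogous conclusions for negative curvature and apply only to aspherical manifolds. The last sentence of Theorem \ref{Thm: extension} covers every compact $3$-manifold with boundary, including the counterexample of \cite[Proposition 1.7]{WZ}.

\begin{remark}
These results answer Question \ref{Q} for homotopy types, and for diffeomorphism types up to stabilization. We do not know whether $X$ can be dropped from Theorem \ref{Thm: closed} when only $2$-negativity is required. Nor do we know whether the bound on the handle dimension in Theorem \ref{Thm: open} is necessary. It is used only in Lemma \ref{Lem: engulf}.
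\end{remark}

\subsection{Outline of the proof}
We build manifolds handle by handle, keeping an admissible asymptotically hyperbolic metric at each stage. The conformal infinity can be changed at will, at an arbitrarily small cost in curvature. This allows us to attach $R\times D^{n-p}$ whenever the $p$-dimensional core $R$ is admissible and its boundary looks like a very large horosphere seen from the concave side. We call such a core a \emph{cap}.

For $p\leq2$, the disk is a cap. The $2$-disk has to contain some positive curvature, and it is the only source of the exceptional eigenvalue. For $p\geq3$, we use instead a closed hyperbolic manifold $Y^p$ with a large ball removed. This gives the wrong manifold, and the main point is to repair it. We choose $Y$ to bound a manifold $Z$ without $1$-handles. Then $Z$ can be built up from $Y$ using only handles of index less than $p$, which are available by induction. Once they are attached, we have an ordinary $p$-handle together with a boundary connected summand $Z\times D^{n-p-1}$. This proves Theorem \ref{Thm: extension}.

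If $2p\leq n+1$, the extra summands embed in a ball and can be cancelled by further handles. These create new summands, farther out. Repeating the step infinitely often pushes all of them to infinity, which proves Theorem \ref{Thm: open}. For Theorem \ref{Thm: closed}, we keep the summands and close up the boundary with a cap provided by Ontaneda's Riemannian hyperbolization \cite{Ont}.

Several ingredients have earlier sources. The slow change of metric in Lemma \ref{Lem: neck} is the warping trick of Farrell and Jones \cite{FJ}, and it plays the role of the extension necks of \cite{WZ}. Our thickened caps are hyperbolic extensions in the sense of \cite{GT,Ont}. Attaching $1$-handles at conformal infinity appears in \cite{MP,WZ}, and negatively curved $2$-handles were attached to concave boundaries in \cite{Hass,KK}. Replacing cells by hyperbolic manifolds is the idea of strict hyperbolization \cite{CD}, and the infinite repetition is in the spirit of Mazur's swindle. What is new is the inductive repair of the hyperbolized handles, starting from the $2$-disk.

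\subsection{Organization of the paper}
Section \ref{Sec: 2} constructs the necks and caps. Section \ref{Sec: 3} proves the handle attachment theorem. Theorems \ref{Thm: extension} and \ref{Thm: open} are proved in Section \ref{Sec: 4}, and the results on closed manifolds in Section \ref{Sec: 5}.

\section{Neck and cap constructions}\label{Sec: 2}

\subsection{Notation and conventions}
Manifolds are smooth, and corners are rounded without comment. We write $\bs$ for boundary connected sum. Our curvature conventions are those of \cite{WZ}. In particular, hyperbolic space has $\cR=-I$, the Kulkarni--Nomizu product is denoted by $\owedge$, and $g\wedge g=\frac12 g\owedge g$.

It suffices to prove the theorems for small $\eps$. We therefore fix $\eps\in(0,1/2]$ and say \emph{admissible} for $\eps$-admissible. Definition \ref{Def: admissible} is equivalent to the condition
\begin{equation}\label{adm}
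\text{all eigenvalues of $\cR+I$ lie in $(-\eps,1+\eps)$, and at most one is $\geq\eps$,}
\end{equation}
where eigenvalues are counted with multiplicity. We use this in all dimensions; in dimension one it is vacuous. It holds in particular if $\|\cR+I\|<\eps$.

Let $W$ be a compact manifold with boundary, possibly disconnected, and let $z$ be a defining function for $\partial W$. A metric $g$ on $\mathring W$ is \emph{asymptotically hyperbolic} (AH) if $\bar g=z^2g$ extends to a smooth metric on $W$ with $|dz|_{\bar g}=1$ along $\partial W$. Such a metric is complete, and the conformal class of $\bar g|_{\partial W}$ is its \emph{conformal infinity}. For brevity we speak of an AH metric on $W$. The conformal change formula
\[
\Rm^g=z^{-2}\Rm^{\bar g}+z^{-3}\,\bar g\owedge\nabla^2_{\bar g}z-z^{-4}|dz|^2_{\bar g}\,\bar g\wedge\bar g
\]
gives
\begin{equation}\label{conf}
\|\cR^g+I\|\leq C(n)\Big(z^2|\Rm^{\bar g}|_{\bar g}+z|\nabla^2_{\bar g}z|_{\bar g}+\big|1-|dz|^2_{\bar g}\big|\Big).
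\end{equation}

\subsection{Necks at conformal infinity}

\begin{lemma}\label{Lem: neck}
Let $g$ be an admissible AH metric on $W$, let $K\subset\mathring W$ be compact, and let $\gamma$ be any Riemannian metric on $\partial W$. Then there is an admissible AH metric on $W$ that agrees with $g$ on $K$ and equals
\begin{equation}\label{model}
z^{-2}(dz^2+\gamma)
\end{equation}
on a collar $\partial W\times(0,b]$ disjoint from $K$.
\end{lemma}

\begin{proof}
The flow of $\nabla_{\bar g} z/|dz|_{\bar g}^2$ gives collar coordinates in which
\[
\bar g=u\,dz^2+\gamma_z,\qquad u=1+O(z).
\]
Fix a smooth function $\chi\colon\mathbb R\to[0,1]$ with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. For small $c>0$, set
\[
\chi_c(z)=\chi\Big(\frac{\log z}{\log c}\Big),\qquad
\bar g_c=(1-\chi_c)\,\bar g+\chi_c\,(dz^2+\gamma).
\]
Then $\bar g_c=\bar g$ for $z\geq c$, and $\bar g_c=dz^2+\gamma$ for $z\leq c^2$. The metrics $\bar g_c$ are uniformly equivalent to $\bar g$, and
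\[
z|\chi_c'|+z^2|\chi_c''|=O\big(|\log c|^{-1}\big).
\]
Hence, in a fixed finite atlas of the collar, we have on $\{z\leq c\}$
\[
z|\partial\bar g_c|+z^2|\partial^2\bar g_c|=O\big(|\log c|^{-1}\big),\qquad |dz|^2_{\bar g_c}=1+O(c).
\]
By \eqref{conf}, the metric $z^{-2}\bar g_c$ satisfies $\|\cR+I\|=O(|\log c|^{-1})$ on $\{z\leq c\}$. Elsewhere it equals $g$. For small $c$ it has the required properties, with $b=c^2$.
\end{proof}

\subsection{Caps}

\begin{definition}\label{Def: cap}
Let $(F,\gamma)$ be a closed Riemannian manifold, and let $a>0$. An \emph{$a$-cap} for $(F,\gamma)$ is a compact admissible Riemannian manifold $R$ with $\partial R=F$ that has a collar isometric to
\[
\big(F\times(a/2,a],\ s^{-2}(ds^2+\gamma)\big),
\]
with $\partial R$ corresponding to $s=a$.
\end{definition}

Let $\sigma$ denote the unit round metric on $\mathbb S^{p-1}$.

\begin{lemma}\label{Lem: caps}
The following are $a$-caps for $(\mathbb S^{p-1},\sigma)$, when equipped with suitable metrics:
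\begin{itemize}[left=0.5cm]
\item[(i)] the disk $D^p$, for $p=1,2$ and every $a>0$;
\item[(ii)] the complement of an open ball in $Y$, for $p\geq3$, all sufficiently small $a$, and every closed hyperbolic $p$-manifold $Y$ containing an embedded ball of radius $\log(8/a)+1$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) For $p=1$, take a long interval. For $p=2$, apply Lemma \ref{Lem: neck} to the hyperbolic plane and set $r=-\log z$. This gives an admissible metric on the open disk that equals $dr^2+e^{2r}d\theta^2$ for large $r$. Choose $r_1$ in this range with $e^{r_1}>2/a$. Choose $r_2>r_1$ and a smooth function $w\colon[r_1,\infty)\to[-1,1]$ such that
\[
w=1\ \text{near } r_1,\qquad w=-1\ \text{on }[r_2,\infty),\qquad -\eps<w'\leq0,\qquad \int_{r_1}^{r_2}w=0.
\]
On $\{r\geq r_1\}$, replace the metric by
\[
dr^2+f^2d\theta^2,\qquad f(r)=\exp\Big(r_1+\int_{r_1}^r w\Big).
\]
Its Gauss curvature is $-w'-w^2\in[-1,\eps)$, so the new metric is admissible. For $r\geq r_2$, the function $s=1/f$ satisfies $ds=s\,dr$, and the metric is $s^{-2}(ds^2+d\theta^2)$. Since $s(r_2)<a/2$, cutting off this end at $s=a$ gives an $a$-cap.

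(ii) Let $r$ be the distance from the center of the ball, and put $s=2e^{-r}$. The ball contains the region $\{s\geq a/4\}$, and there the hyperbolic metric is
\[
dr^2+\sinh^2(r)\,\sigma=s^{-2}\big(ds^2+(1-s^2/4)^2\sigma\big).
\]
Fix a smooth function $\beta\colon(0,\infty)\to[0,1]$ with $\beta=1$ on $(0,1/3]$ and $\beta=0$ on $[1/2,\infty)$. Remove $\{s>a\}$, and on $\{a/4\leq s\leq a\}$ replace $1-s^2/4$ by $1-\beta(s/a)s^2/4$. The $C^2$-norm of this function is bounded independently of $a$. By \eqref{conf}, the modified metric satisfies $\|\cR+I\|=O(a)$. For small $a$ it is therefore an $a$-cap.
\end{proof}

\section{Handle attachment}\label{Sec: 3}

\subsection{Attaching a thickened cap}

\begin{proposition}\label{Prop: attach}
Let $g$ be an admissible AH metric on a compact $n$-manifold $W$, and let $K\subset\mathring W$ be compact. Let $p,m\geq1$ with $p+m=n$, and let
$\phi\colon\mathbb S^{p-1}\times D^m\to\partial W$
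be an embedding. Then there is $a_0>0$ such that, for every $a<a_0$ and every $a$-cap $R$ for $(\mathbb S^{p-1},\sigma)$, the manifold
\[
W\cup_\phi(R\times D^m)
\]
admits an admissible AH metric that agrees with $g$ on $K$.
\end{proposition}

\begin{proof}
\emph{Step 1: Thickening.} Let $\mathbb S^m_+$ be the hemisphere $\{\xi_0\geq0\}$ of the unit sphere in $\mathbb R^{m+1}$, with round metric $g_{\mathbb S}$. For an admissible manifold $(R,g_R)$, equip the interior of $R\times\mathbb S_+^m$ with
\begin{equation}\label{thick}
G=\xi_0^{-2}(g_R+g_{\mathbb S}).
\end{equation}
The metric $\xi_0^{-2}g_{\mathbb S}$ is the hemisphere model of $\mathbb H^m$, and $f=1/\xi_0$ is the hyperbolic cosine of the distance from the pole. Thus $G=f^2g_R+g_{\mathbb H}$ is a warped product, with
\[
\nabla^2f=f\,g_{\mathbb H},\qquad |df|^2=f^2-1.
\]
By the curvature formulas for warped products \cite{BO}, $\cR^G$ preserves $\wedge^2TR$ and equals $-I$ on its orthogonal complement. On $\wedge^2TR$ it equals $f^{-2}(\cR^{g_R}-|df|^2I)$. Therefore
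\[
\cR^G+I=f^{-2}\big(\cR^{g_R}+I\big)\oplus0 .
\]
Since $f\geq1$, condition \eqref{adm} shows that $G$ is admissible.

\emph{Step 2: Gluing.} Choose a metric $\gamma$ on $\partial W$ with $\phi^*\gamma=\sigma+dy^2$, where $y$ is the Euclidean coordinate on the unit disk $D^m$. By Lemma \ref{Lem: neck}, we may assume that $g$ has the form \eqref{model} on a collar $\{z\leq b\}$ disjoint from $K$. Let $a_0=\min\{b,1\}$.

Over the image of $\phi$, introduce polar coordinates $(z,y)=s\,\xi$, with $0<s<a_0$ and $\xi\in\mathbb S^m_+$. Then $z=s\xi_0$ and $dz^2+dy^2=ds^2+s^2g_{\mathbb S}$, so
\[
g=\xi_0^{-2}\Big(s^{-2}(ds^2+\sigma)+g_{\mathbb S}\Big).
\]
Now let $R$ be an $a$-cap with $a<a_0$. On $\{a/2<s\leq a\}$, this expression is exactly the metric \eqref{thick} over the collar of $R$. Remove the half-tube $\{z^2+|y|^2\leq a^2/4\}$ from $W$, and glue in $R\times\mathbb S^m_+$ along $\{a/2<s\leq a\}$. The result is the usual corner-free model of $W\cup_\phi(R\times D^m)$, and the two are identified by a diffeomorphism that is the identity on $K$. The metrics $g$ and $G$ fit together to give an admissible metric on its interior.

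Finally, extend $s$ from the collar to a smooth positive function on $R$. Then $s\xi_0$ extends $z$ to a defining function for the new boundary. On $R\times\mathbb S_+^m$, the compactified metric is $s^2(g_R+g_{\mathbb S})$. It is smooth up to the boundary, and $d(s\xi_0)$ has length one along $\{\xi_0=0\}$. Hence the new metric is AH.
\end{proof}

\subsection{Fill-ins of hyperbolic manifolds}
We use three classical facts about closed hyperbolic manifolds. By Millson \cite{Mil}, there is one in each dimension $p\geq3$ that contains an embedded, two-sided, nonseparating, totally geodesic hypersurface. By Sullivan \cite{Sul}, each has a stably parallelizable finite cover. By residual finiteness, each has finite covers with arbitrarily large injectivity radius.

\begin{lemma}\label{Lem: fill}
Let $p\geq3$ and $r>0$. There is a closed connected hyperbolic $p$-manifold $Y$ that contains an embedded ball of radius $r$ and bounds a compact parallelizable manifold $Z$ obtained from $D^{p+1}$ by attaching handles with indices in $\{2,\ldots,p-1\}$.
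\end{lemma}

\begin{proof}
Take a connected finite cover $Y_1$ of Millson's manifold that is stably parallelizable and has injectivity radius greater than $r$. Pullback by a finite cover is injective on rational cohomology, so some component $S\subset Y_1$ of the preimage of the hypersurface is still nonseparating. In the infinite cyclic cover of $Y_1$ dual to $S$, let $P$ be the compact region between two distant lifts of $S$. Then $P$ is connected and stably parallelizable, has totally geodesic boundary, and contains an embedded ball of radius $r$. Let $Y$ be its double. It is a closed hyperbolic manifold, and it bounds $Z_0=P\times[0,1]$.

Since $P$ is connected and has nonempty boundary, it has a handle decomposition with one $0$-handle and no $p$-handles. Hence $Z_0$ has one with a single $0$-handle and all indices at most $p-1$. As $Z_0$ is orientable, the union of its $0$- and $1$-handles is a boundary connected sum of copies of $\mathbb S^1\times D^p$.

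Perform surgery on the core circles of these copies. The framings can be chosen so that the resulting manifold $Z$ is stably parallelizable \cite[Lemma 5.4]{KM}. Being connected with nonempty boundary, $Z$ is then parallelizable. The surgery leaves the boundary unchanged and replaces each $\mathbb S^1\times D^p$ by $D^2\times\mathbb S^{p-1}$, which is a ball with one $(p-1)$-handle. So $Z$ has the required handle decomposition.
\end{proof}

\subsection{Handles of arbitrary index}
Fix $n\geq3$.

\begin{definition}
For $q\leq n-2$, let $\cE_q$ be the class of compact parallelizable $n$-manifolds obtained from $D^n$ by attaching handles with indices in $\{2,\ldots,q\}$. Thus $\cE_q=\{D^n\}$ for $q\leq1$. A \emph{$q$-stabilization} of a compact $n$-manifold $W$ is obtained by taking boundary connected sums of $W$ with finitely many members of $\cE_q$.
\end{definition}

The members of $\cE_q$ are simply connected and have connected boundary, and $\cE_q$ is closed under boundary connected sums. In particular, a $q$-stabilization is a stabilization in the sense of the introduction, and a $q$-stabilization of a $q$-stabilization is again one.

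\begin{theorem}\label{Thm: handle}
Let $W$ be a compact $n$-manifold, possibly empty, with an admissible AH metric $g$, and let $K\subset\mathring W$ be compact. Suppose that $W'$ is obtained from $W$ by attaching finitely many handles of index at most $p$, where $p\leq n-1$. Then some $(p-1)$-stabilization of $W'$ admits an admissible AH metric that agrees with $g$ on $K$.
\end{theorem}

\begin{proof}
All isotopies and diffeomorphisms below are the identity on $K$. The attaching region of a handle of index at most $n-1$ never fills a boundary component. The disks used for boundary connected sums can therefore be moved off it by an isotopy. Hence attaching such a handle commutes with stabilization, and it suffices to treat one handle at a time.

We argue by induction on $p$. To attach a $0$-handle, add a copy of $\mathbb H^n$. Handles of index $1$ and $2$ are attached by Proposition \ref{Prop: attach} and Lemma \ref{Lem: caps} (i). In these cases no stabilization is needed.

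Now let $p\geq3$, and assume the theorem for $p-1$. Let
\[
W'=W\cup_\phi(D^p\times D^m),\qquad m=n-p\geq1 .
\]

\emph{Step 1: A handle with hyperbolic core.} Let $a_0$ be given by Proposition \ref{Prop: attach}, and choose $a<a_0$ small enough for Lemma \ref{Lem: caps} (ii). Let $Y$ and $Z$ be given by Lemma \ref{Lem: fill} with $r=\log(8/a)+1$. Then $R=Y\setminus\mathring\Delta$ is an $a$-cap, for a $p$-disk $\Delta\subset Y$. Consequently
\[
W_1=W\cup_\phi(R\times D^m)
\]
admits an admissible AH metric that agrees with $g$ on $K$.

\emph{Step 2: A cobordism from the core to a disk.} Let $B$ be the $0$-handle of $Z$. Then $Z\setminus\mathring B$ is a cobordism between $Y$ and the sphere $\partial B$. Represent its handle decomposition by a Morse function with a gradient-like vector field. Choose a flow line that runs from one end to the other, and a thin tube of such flow lines around it. After an isotopy of $Z$, we may assume that this tube meets $Y$ in $\Delta$. We write the tube as $\Delta\times J$, where $J=[0,1]$, and we let $T$ be the result of removing $\mathring\Delta\times J$ from $Z\setminus\mathring B$.

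The complement of an open disk in $\partial B$ is a standard disk $D^p$. So $T$ is a cobordism between $R$ and $D^p$, with side boundary $\mathbb S^{p-1}\times J$. Reading it from its two ends gives two descriptions, both relative to the side boundary.
\begin{itemize}[left=0.5cm]
\item[(a)] $T$ is obtained from $R\times J$ by attaching the duals of the handles of $Z$ other than $B$. Their indices are $p+1-j$ with $2\leq j\leq p-1$. In particular, they are at most $p-1$.
\item[(b)] $T$ is obtained from $D^p\times J$ by attaching those handles of $Z$ themselves, along the interior of one end $D^p$. Therefore $T\cong(D^p\times J)\bs Z$.
\end{itemize}

\emph{Step 3: Repairing the handle.} Write $D^m=J\times D^{m-1}$, and set
\[
W_2=W\cup_\phi(T\times D^{m-1}),
\]
where the gluing is along $\mathbb S^{p-1}\times J\times D^{m-1}$. By (a), $W_2$ is obtained from $W_1$ by attaching handles of index at most $p-1$. By the induction hypothesis, some $(p-2)$-stabilization of $W_2$ admits an admissible AH metric that agrees with $g$ on $K$. By (b),
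\[
W_2\cong W'\bs(Z\times D^{m-1}),
\]
and $Z\times D^{m-1}\in\cE_{p-1}$ by Lemma \ref{Lem: fill}. Hence that stabilization of $W_2$ is a $(p-1)$-stabilization of $W'$.
\end{proof}

\section{Extension and existence results for open manifolds}\label{Sec: 4}

\subsection{Solvability of the metric extension problem}

\begin{proof}[Proof of Theorem \ref{Thm: extension}]
The manifold $M$ has a handle decomposition with all indices at most $n-1$. Apply Theorem \ref{Thm: handle} with $W=\emptyset$ and $W'=M$. We obtain a stabilization $M^+$ with an admissible AH metric, and $M^+=M$ if all indices are at most $2$.

Given $\gamma$, Lemma \ref{Lem: neck} provides an admissible AH metric $g$ on $M^+$ that equals $z^{-2}(dz^2+\gamma)$ for $z\leq b$. This proves (i).

For (ii), remove the collar $\{z<b/2\}$ and multiply the metric by $b^2/4$. The remaining manifold is diffeomorphic to $M^+$, and its boundary metric is $\gamma$. All principal curvatures of the boundary equal $2/b$, so it is strictly convex and umbilical. Before rescaling we have $\lambda_1+\lambda_2<2\eps-1\leq0$, and $2$-negativity is scale invariant.
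\end{proof}

\subsection{Complete metrics}
To remove the extra summands we use a theorem of Wall \cite[Theorem 3]{Wall}. Let $(V;\partial_-V,\partial_+V)$ be a compact connected $n$-dimensional cobordism such that $(V,\partial_-V)$ is $r$-connected, where $r\leq n-4$. Then $V$ has a handle decomposition on $\partial_-V$ with no handles of index at most $r$.

\begin{lemma}\label{Lem: engulf}
Let $E\in\cE_q$, where $2q+1\leq n$. Then a ball $D^n$ can be obtained from $E$ by attaching handles of index at most $q+1$.
\end{lemma}

\begin{proof}
For $q\leq1$ there is nothing to prove, so let $q\geq2$. Choose a Morse function on $E$ that is constant and maximal on $\partial E$ and has critical points of index at most $q$. Let $L$ be the union of their descending manifolds. It is a compact set and a finite union of submanifolds of dimension at most $q$. The downward gradient flow pushes $E$ into any neighborhood of $L$, and the upward flow retracts $E\setminus L$ onto $\partial E$.

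Since $E$ is parallelizable and has nonempty boundary, it immerses in $\mathbb R^n$ \cite{Hir}. Since $2q<n$, a generic immersion is injective on $L$, and hence on a neighborhood of $L$. So we may regard $E$ as a submanifold of the interior of $D^n$.

The cobordism $V=D^n\setminus\mathring E$ is a deformation retract of $D^n\setminus L$. By general position it is $r$-connected, with $r=n-q-2$. Hence $(V,\partial D^n)$ is $r$-connected as well, and $r\leq n-4$. By Wall's theorem, $V$ is built on $\partial D^n$ from handles of index at least $n-q-1$. Dually, it is built on $\partial E$ from handles of index at most $q+1$.
\end{proof}

\begin{theorem}[Restatement of Theorem \ref{Thm: open}]
Let $U$ be a connected open $n$-manifold, $n\geq3$, of handle dimension at most $(n+1)/2$. Then $U$ admits a complete admissible metric.
\end{theorem}

\begin{proof}
Let $p=\lfloor(n+1)/2\rfloor$, so that $p\leq n-1$ and $2(p-1)+1\leq n$. Exhaust $U$ by regular sublevel sets
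\[
\emptyset=U_0\subset U_1\subset U_2\subset\cdots
\]
of a Morse function as in the definition of handle dimension, with $U_1\neq\emptyset$ and $U_j\subset\mathring U_{j+1}$. Each $U_{j+1}$ is obtained from $U_j$ by attaching a collar and handles of index at most $p$. Fix $x_0\in U_1$.

We construct compact submanifolds $W_j\subset\mathring U_j$, admissible AH metrics $g_j$ on $W_j$, and compact sets $K_j\subset\mathring W_j$ with the following properties:
\begin{itemize}[left=0.5cm]
\item[(1)] $U_j$ is obtained from $W_j$ by attaching a collar and handles of index at most $p$.
\item[(2)] For $j\geq1$, the set $K_j$ contains $U_{j-1}$, and $g_j=g_{j-1}$ on $K_{j-1}$.
\item[(3)] For $j\geq2$, the interior of $K_j$ contains the closed $g_j$-ball of radius $j$ about $x_0$.
\end{itemize}

Start with $W_0=K_0=\emptyset$, and suppose that stage $j$ is complete. By (1), $U_{j+1}$ is obtained from $W_j$ by attaching handles of index at most $p$. By Theorem \ref{Thm: handle}, some $(p-1)$-stabilization
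\[
W''=U_{j+1}\bs E_1\bs\cdots\bs E_k
\]
carries an admissible AH metric that agrees with $g_j$ on $K_j$.

Apply Lemma \ref{Lem: engulf} to each $E_i$. After an isotopy, the handles that it provides avoid the disk along which $E_i$ is joined to $U_{j+1}$. Attaching these handles, of index at most $p$, turns $W''$ into
\[
U_{j+1}\bs D^n\bs\cdots\bs D^n .
\]
This manifold, with a collar added, is diffeomorphic to $U_{j+1}$ by a map that is the identity on $U_j$. Let $W_{j+1}$ be the image of $W''$, and let $g_{j+1}$ be the transported metric. Then (1) holds, $U_j\subset\mathring W_{j+1}$, and $g_{j+1}=g_j$ on $K_j$. Since $g_{j+1}$ is complete, its closed balls are compact. So we can choose $K_{j+1}$ satisfying (2) and (3).

We have $K_j\subset U_j\subset K_{j+1}$, so the sets $K_j$ increase and exhaust $U$. By (2), there is a smooth admissible metric $g$ on $U$ that equals $g_j$ on $K_j$ for every $j$. By (3), a path that starts at $x_0$ and leaves $K_j$ has $g$-length at least $j$. Hence $g$ is complete.
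\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor: open}]
(i) A finite complex of dimension at most $p$, where $p\geq1$, is homotopy equivalent to a finite polyhedron of dimension at most $p$ in $\mathbb R^{2p+1}$. The interior of a regular neighborhood of that polyhedron has handle dimension at most $p$.

(ii) A Stein manifold of complex dimension $p$ has handle dimension at most $p$ \cite{AF}.

(iii) Add the squared fiber norm to the pullback of a Morse function on the base. This gives a proper Morse function that is bounded below and has indices at most $p$. The total space has dimension at least $2p-1$.

In each case Theorem \ref{Thm: open} applies.
\end{proof}

\section{Existence and obstruction results for closed manifolds}\label{Sec: 5}

\subsection{Existence after a connected sum}
We need one more supply of caps.

\begin{theorem}[Ontaneda \cite{Ont}]\label{Thm: Ontaneda}
Let $(N,h)$ be a closed connected Riemannian manifold that bounds a compact smooth manifold. If $\dim N>4$, assume that the Whitehead group of $\pi_1(N)$ vanishes. Let $\delta>0$ and $r_0>0$. Then there are $r\geq r_0$ and a compact Riemannian manifold $R$ with $\partial R=N$ such that:
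\begin{itemize}[left=0.5cm]
\item[(i)] the sectional curvatures of $R$ are within $\delta$ of $-1$;
\item[(ii)] a collar of $\partial R$ is isometric to $\big([r,r+1)\times N,\ dt^2+e^{2t}h\big)$.
\end{itemize}
\end{theorem}

This is the main step in the proof of Theorem A of \cite{Ont} and its Addendum. It is carried out for general $N$ in Section 11 of that paper, using Section 8.5; see also \cite{NP}. The manifold $R$ is the complement of a large ball about the singular point in a strict hyperbolization of a null-cobordism of $N$ whose boundary has been coned off. The almost flatness assumed in Theorem A serves only to verify the Whitehead condition and then to attach a cusp.

Condition (i) implies $\|\cR+I\|\leq C(n)\delta$. Taking $\delta$ small and $s=e^{-t}$, we see that $(N,h)$ has $a$-caps for arbitrarily small $a$.

\begin{theorem}[Restatement of Theorem \ref{Thm: closed}]
Let $M$ be a closed connected $n$-manifold, $n\geq3$. Then there is a closed connected $n$-manifold $X$ such that $M\#X$ admits an admissible metric.
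\end{theorem}

\begin{proof}
Let $M_0$ be the complement of an open ball in $M$. It has a handle decomposition with all indices at most $n-1$, and its boundary is connected. By Theorem \ref{Thm: handle}, there is $E\in\cE_{n-2}$ such that
\[
M_0\bs E\cong M\#E
\]
admits an admissible AH metric. Here the connected sum on the right is taken in the interior.

The boundary $\partial E$ is connected and orientable. If $n\geq6$, choose disjoint embedded loops in $\partial E$ that represent generators of $\pi_1(\partial E)$. They have trivial normal bundles. Attaching $2$-handles along them gives a manifold $E'$ with simply connected boundary. By Theorem \ref{Thm: handle} with $p=2$, the manifold $M\#E'$ still admits an admissible AH metric. If $n\leq5$, put $E'=E$.

In either case, $N=\partial E'$ satisfies the hypotheses of Theorem \ref{Thm: Ontaneda}. Fix a metric $h$ on $N$. By Lemma \ref{Lem: neck}, we may assume that the metric on $M\#E'$ equals $z^{-2}(dz^2+h)$ for $z\leq b$. Choose a connected $a$-cap $R$ for $(N,h)$ with $a<b$. Remove $\{z<a\}$ and glue in $R$. By Definition \ref{Def: cap}, the two metrics join smoothly. We obtain an admissible metric on $M\#X$, where $X=E'\cup_NR$.
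\end{proof}

\begin{remark}
When $n=3$, we have $E=D^3$, and the cap of Lemma \ref{Lem: caps} (ii) can be used in place of Theorem \ref{Thm: Ontaneda}. Thus in dimension three, $X$ can be any closed hyperbolic manifold that contains a sufficiently large embedded ball.
\end{remark}

\subsection{A global obstruction}

\begin{proof}[Proof of Proposition \ref{Prop: obstruction}]
Let $\mathcal K$ be the compact set of algebraic curvature operators on $\wedge^2\mathbb R^n$ with $-1\leq\lambda_1\leq0$ and $\lambda_i=-1$ for $i\geq2$. Each element of $\mathcal K$ has the form
\[
-I+\tau\,\omega\otimes\omega,\qquad 0\leq\tau\leq1,\quad|\omega|=1.
\]
If $\tau>0$, the first Bianchi identity gives $\omega\wedge\omega=0$, so $\omega$ is decomposable. Hence, for a suitable orthonormal basis, the operator is diagonal in the basis $\{e_i\wedge e_j\}$. Its eigenvalues are $K_{12}=\tau-1\leq0$ and $K_{ij}=-1$ for all other pairs.

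The Chern--Gauss--Bonnet integrand of such an operator is a positive multiple of
\[
\sum_{\pi}\ \prod_{\{i,j\}\in\pi}K_{ij},
\]
where $\pi$ ranges over the partitions of $\{1,\ldots,n\}$ into pairs. Every term either vanishes or has sign $(-1)^{n/2}$. Since $n\geq4$, some partition does not contain $\{1,2\}$, and its term is nonzero. So the integrand has sign $(-1)^{n/2}$ on $\mathcal K$, and therefore on a neighborhood of $\mathcal K$.

By compactness, this neighborhood contains all $\eps_n$-admissible curvature operators once $\eps_n$ is small. Integrating over $M$ proves the proposition.
\end{proof}

\end{document}
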